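\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inte}{int}

\title[Sharp close-to-equilibrium regularity]{Sharp close-to-equilibrium
regularity for complex balanced reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine in which norms closeness to a complex balanced equilibrium forces
every mass action reaction-diffusion system of order $\mu$ in dimension $d$ to
have a global classical solution. For $L^p$, $1<p<\infty$, this happens if and
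only if $\mu\le\max\{2,1+2p/d\}$, and the solution then converges exponentially
in $L^\infty$. For $\mu>2$, closeness in the critical Morrey space of
integrability exponent one is enough. For $\mu>\max\{2,1+2/d\}$, closeness in
the critical Besov space $B^{-2/(\mu-1)}_{\infty,q}$ is enough if and only if
$q\le\mu-1$. In all the negative cases we construct detailed balanced systems
that blow up in finite time from data arbitrarily close to equilibrium.
\end{abstract}
\maketitle

\noindent{\bf Classification AMS 2020}: 35K57, 35B40, 35B44, 80A30

\medskip
\noindent{\bf Keywords:} Reaction-diffusion systems; Complex balance; Critical
spaces; Nonlinear stability; Blow-up.

\section{Introduction and main results}

How close to equilibrium must a system of diffusing chemicals start in order to
stay regular? Consider species $S_1,\dots,S_N$ and reactions $y_r\to y_r'$,
$r=1,\dots,R$, with rate constants $k_r>0$. The \emph{complexes} $y_r,y_r'$ lie
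in $(\{0\}\cup[1,\infty))^N$ and form a set $\mathcal C$. In a bounded domain
$\Omega\subset\mathbb R^d$ of class $C^{2+\epsilon}$, with diffusion
coefficients $d_i>0$, the concentrations solve
\begin{equation}\label{system}
\partial_tu_i-d_i\Delta u_i=f_i(u):=\sum_{r=1}^Rk_r(y'_{r,i}-y_{r,i})u^{y_r},
\qquad \partial_nu_i|_{\partial\Omega}=0,\qquad u(0)=u_0,
\end{equation}
where $u^y=\prod_iu_i^{y_i}$. Writing $|y|=\sum_i|y_i|$, we define the
\emph{order} $\mu$ of the network and its scaling exponents by
\[
\mu=\max_{y\in\mathcal C}|y|>1,\qquad \beta=\frac1{\mu-1},\qquad s=2\beta .
\]
Let the rows of $\mathbb Q$ be a basis of the vectors orthogonal to all
$y_r'-y_r$. Then $\mathbb Q\,\overline u$ is conserved, $\overline u$ being the
spatial average. Given a positive complex balanced equilibrium $u_\infty$
(Definition \ref{def}), we call $u_0$ \emph{compatible} if it is nonnegative,
bounded, and $\mathbb Q\,\overline u_0=\mathbb Q\,u_\infty$.

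Extending work of C\'aceres and Ca\~nizo \cite{CC17}, Tang
\cite[Theorem 1.1]{Tan18} proved that if $d\le4$ and $\mu=1+4/d$, then compatible
data with $\|u_0-u_\infty\|_{L^2}\le\varepsilon$ give global classical solutions,
which converge exponentially in $L^\infty$. The threshold $\varepsilon$ does not
depend on $\|u_0\|_{L^\infty}$. An $L^p$ version for general $d$ and $\mu$ is
asked for in \cite[Section 5]{Tan18}. The related literature is as follows.
\begin{itemize}
\item Cupps, Morgan and Tang \cite{CMT21} allow all $d$ and $\mu$ when closeness
is measured in $L^\infty$. Agresti, Kniely and Tang \cite{AKT26} obtain a
close-to-equilibrium theorem for arbitrary order on the torus, with transport
noise, in an $L^p(L^q)$ framework.
\item Quadratic systems with mass control or entropy dissipation are globally
solvable for all bounded data \cite{CGV19,FMT20,Sou18}; see \cite{STY23} for
cubic systems with $d=1$. Pierre and Schmitt \cite{PS97,PS23} found blow-up for
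superquadratic mass dissipating systems. Their nonlinearities are not derived
from complex balanced networks.
\item For $\partial_tu-\Delta u=u^\mu$, the classical small data theory covers
$L^{d/s}$ when $d/s>1$ \cite{Wei81}, and critical Morrey spaces of integrability
exponent larger than one \cite{KY94}. It breaks down at exponent one
\cite{CZ03} and in large critical Besov spaces \cite{BC19}.
\end{itemize}

Let $P_t=e^{t\Delta}$ be the Neumann heat semigroup. For $\sigma>0$ and
$0<q\le\infty$ we use the Morrey and Besov (quasi-)norms
\[
\|g\|_{M^\sigma}=\sup_{x\in\Omega,\ 0<r\le1}r^{\sigma-d}\int_{\Omega\cap B_r(x)}|g|,
\qquad
\|g\|_{B^{-\sigma}_{\infty,q}}
=\big\|t^{\sigma/2}\|P_tg\|_{L^\infty}\big\|_{L^q((0,1),dt/t)} .
\]
The relative entropy density is $H(u)=\sum_ih_i(u_i)$, where
$h_i(u_i)=u_i\log(u_i/u_{i,\infty})-u_i+u_{i,\infty}$.

\begin{theorem}\label{main}
Let $d\ge1$, $\mu>1$, and let $u_\infty$ be a positive complex balanced
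equilibrium of \eqref{system}. There are $\varepsilon,C,\lambda>0$ with the
following property. Suppose that $u_0$ is compatible and that one of the
following holds:
\begin{enumerate}
\item[(a)] $\mu>2$ and $\|u_0-u_\infty\|_{M^s}\le\varepsilon$;
\item[(b)] $\|u_0-u_\infty\|_{B^{-s}_{\infty,\mu-1}}\le\varepsilon$;
\item[(c)] $\mu\le2$ and $\int_\Omega H(u_0)\le\varepsilon$;
\item[(d)] $\mu=2$, all complexes are integer vectors, and
$\|u_0-u_\infty\|_{L^1}\le\varepsilon$.
\end{enumerate}
Then the classical solution is global, and
$\|u(t)-u_\infty\|_{L^\infty}\le Ce^{-\lambda t}$ for $t\ge2$. In case
{\rm(a)}, moreover,
\begin{equation}\label{smoothing}
\|u(t)-u_\infty\|_{L^\infty}\le Ct^{-\beta}e^{-\lambda t}\|u_0-u_\infty\|_{M^s}
\qquad\text{for all }t>0 .
\end{equation}
\end{theorem}

The second theorem shows that (a) and (b) are optimal.

\begin{theorem}\label{blow}
Let $\mu>\max\{2,1+2/d\}$ and $x_0\in\Omega$. Each of the following holds for
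some system \eqref{system} of order $\mu$ with a positive detailed balanced
equilibrium $u_\infty$. The complexes are integer vectors if $\mu$ is an integer.
\begin{enumerate}
\item[(i)] {\rm(}$\mu$ rational.{\rm)} There is $C_*$ such that, for every
$\ell>0$, some compatible $u_0$ with
\[
|u_0-u_\infty|\le C_*|x-x_0|^{-s}\,\mathbf 1_{B_\ell(x_0)}
\]
leads to blow-up in finite time.
\item[(ii)] {\rm(}$\mu$ real.{\rm)} There are compatible data $u_0^n$ whose
solutions all blow up at the same finite time, although
$\|u_0^n-u_\infty\|_{B^{-s}_{\infty,q}}\to0$ for every $q\in(\mu-1,\infty]$.
\end{enumerate}
\end{theorem}

Call a space $\mathcal X$ \emph{admissible} for $(\Omega,\mu)$ if, for every
system \eqref{system} of order $\mu$ and every positive complex balanced
equilibrium, all compatible data sufficiently close to it in $\mathcal X$ give
global classical solutions.

\begin{corollary}\label{sharp}
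{\rm(i)} For $1<p<\infty$, the space $L^p$ is admissible if and only if
\[
\mu\le\max\Big\{2,\ 1+\frac{2p}d\Big\}.
\]
The same is true for $p=1$ if $\mu>2$, or if only integer complexes are allowed.

{\rm(ii)} Let $\mu>\max\{2,1+2/d\}$. Then $M^\sigma$ is admissible if and only
if $\sigma\le s$. The space $B^{-\sigma}_{\infty,q}$ is admissible if and only
if either $\sigma<s$, or $\sigma=s$ and $q\le\mu-1$.

In all these admissible cases the solutions converge exponentially in
$L^\infty$.
\end{corollary}

These results go beyond \cite{Tan18} in three respects.
\begin{itemize}
\item They give the exact range of $(d,\mu,p)$. For $p=2$, none of the four
orders $5,3,7/3,2$ in \cite{Tan18} can be raised, and the largest order for
$d\ge5$ is $2$.
\item They reach the endpoint at which the classical small data theory fails.
Condition (a) includes cubic systems in $L^1$ when $d=1$. Condition (d) gives
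$L^1$ for quadratic systems in every dimension, although this norm is
supercritical for $d\ge3$.
\item They show that scaling alone does not decide the question. The proof of
(a) uses only that $|u_0-u_\infty|$ is small in $B^{-s}_{\infty,\infty}$. By
Theorem \ref{blow}(ii), the statement is false without the absolute value.
\end{itemize}
Sharpness refers to the class of all networks and all diffusion coefficients; a
particular system may behave better. We leave undecided the case $p=1$,
$1+2/d\le\mu\le2$ with non-integer complexes.

\medskip
The main observation behind (a) is that the terms of order $\mu$ drop out of
the differential inequality for $\sum_i|u_i-u_{i,\infty}|$. Condition (b) is
the analogue of Weissler's integral criterion \cite{Wei81}. In (c) and (d) we use
the resolvent comparison that Fujie and Jiang \cite{FJ21} applied to chemotaxis
models; in (c) we also use the superlinearity of the entropy, as in
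\cite{Sou18}. For Theorem \ref{blow} we follow the idea of \cite{PS97,PS23} of
prescribing a self-similar solution first and fitting the nonlinearity
afterwards. The solution is attached to the equilibrium by the Lyapunov--Perron
method. To get (ii), we let its initial profile be produced from a reservoir
species arranged on a Cantor set. This arrangement is almost invisible in the
Besov norm, but it reacts at once, by the absorption mechanism of
Brezis--Friedman and Baras--Pierre \cite{BF83,BP84}.

\medskip
{\bf Notations:} $\|\cdot\|_p$ is the $L^p$ norm in $x$,
$d_*=\min\{1,d_1,\dots,d_N\}$, $d^*=\max_id_i$ and $D=\mathrm{diag}(d_i)$.
Inequalities between vectors hold componentwise.

\medskip
Section \ref{sec2} contains preliminaries, and Section \ref{sec3} proves Theorem
\ref{main}. Section \ref{sec4} constructs the self-similar solution. Section
\ref{sec5} proves Theorem \ref{blow} and Corollary \ref{sharp}.

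\section{Complex balanced networks and the spectral gap}\label{sec2}

\begin{definition}\label{def}
A vector $u_\infty\in(0,\infty)^N$ is a {\normalfont complex balanced
equilibrium} if
$\sum_{r:\,y_r=y}k_ru_\infty^{y_r}=\sum_{r:\,y_r'=y}k_ru_\infty^{y_r}$ for all
$y\in\mathcal C$. It is {\normalfont detailed balanced} if the reactions come in
pairs $y\rightleftarrows y'$ whose rate constants $k,k'$ satisfy
$ku_\infty^y=k'u_\infty^{y'}$. The second property implies the first.
\end{definition}

We use four known facts.

First, for bounded $u_0\ge0$, \eqref{system} has a unique maximal solution on an
interval $[0,T_{\max})$. It is nonnegative, bounded on compact subintervals,
classical for $t>0$, and satisfies Duhamel's formula. It is unbounded if
$T_{\max}<\infty$; see \cite{Pie10}.

Second, complex balance implies $f(u_\infty)=0$ and \cite{HJ72}
\begin{equation}\label{HJ}
\sum_if_i(u)\log(u_i/u_{i,\infty})\le0\qquad\text{for }u\in(0,\infty)^N .
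\end{equation}

Third, by \cite[Lemma 3.3]{Tan18} there is $\lambda_0>0$ such that all
$v\in H^1(\Omega)^N$ with $\mathbb Q\,\overline v=0$ satisfy
\begin{equation}\label{gap}
\sum_i\frac1{u_{i,\infty}}\int_\Omega
\big(d_i|\nabla v_i|^2-v_i\,\nabla f_i(u_\infty)\cdot v\big)
\ge\lambda_0\sum_i\frac{\|v_i\|_2^2}{u_{i,\infty}} .
\end{equation}

Fourth, $P_t$ is order preserving and contractive on $L^\infty$, and its kernel
is continuous on $\overline\Omega\times\overline\Omega$. The Gaussian bounds for
the kernel and its time derivative \cite[Chapter 6]{Ouh05} give, for $0<t\le1$,
\begin{equation}\label{heat}
\|P_tg\|_\infty\le Ct^{-d/2}\sup_{x\in\Omega}\int_{\Omega\cap B_{\sqrt t}(x)}|g|,
\qquad \|\Delta P_tg\|_\infty\le\frac Ct\|g\|_\infty .
\end{equation}
Since $\|P_tg\|_\infty$ is nonincreasing in $t$, we have the embeddings
\begin{equation}\label{emb}
B^{-\sigma}_{\infty,q}\subset B^{-\sigma}_{\infty,q'}\quad(q\le q'),\qquad
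B^{-\sigma}_{\infty,\infty}\subset B^{-\sigma'}_{\infty,q}\quad(\sigma<\sigma').
\end{equation}

\begin{lemma}\label{gron}
Let $b\ge0$ be integrable, and let bounded functions $g_1,\dots,g_N\ge0$ satisfy
\[
g_i(\tau)\le P_{d_i\tau}g_i(0)
+\int_0^\tau b(\tau')P_{d_i(\tau-\tau')}\sum_jg_j(\tau')\,d\tau'
\qquad(0\le\tau\le t).
\]
Then
$\sum_i\|P_{d_*(t-\tau)}g_i(\tau)\|_\infty
\le e^{N\int_0^\tau b}\sum_i\|P_{d_*t}g_i(0)\|_\infty$ for $0\le\tau\le t$.
\end{lemma}
\begin{proof}
Call the left side $m(\tau)$, and apply $P_{d_*(t-\tau)}$ to the hypothesis.
Since $d_*(t-\tau)+d_i(\tau-\tau')\ge d_*(t-\tau')$, we get
$m(\tau)\le m(0)+N\int_0^\tau bm$. Now use Gronwall's lemma.
\end{proof}

From now on $v=u-u_\infty$. The next lemma is essentially the $L^\infty$ result
of \cite{CMT21}.

\begin{lemma}\label{local}
There are $\varepsilon_0,C>0$ such that, if $\|v(t_0)\|_\infty\le\varepsilon_0$
for some $t_0\in(0,T_{\max})$ and $u_0$ is compatible, then $T_{\max}=\infty$ and
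$\|v(t_0+t)\|_\infty\le Ce^{-\lambda_0t/2}\|v(t_0)\|_\infty$ for $t\ge0$.
\end{lemma}
\begin{proof}
We have $f(u)=f'(u_\infty)v+o(|v|)$. As long as $\|v\|_\infty\le\delta$, for a
small fixed $\delta$, testing with $v_i/u_{i,\infty}$ and using \eqref{gap} gives
$\|v(t_0+t)\|_2\le Ce^{-\lambda_0t/2}\|v(t_0)\|_2$. On the same interval Lemma
\ref{gron} applies to $g_i=|v_i|$ with constant $b$. It bounds
$\|v(t_0+t)\|_\infty$ by $C\|v(t_0)\|_\infty$ for $t\le1$, and by
$C\|v(t_0+t-1)\|_2$ for $t\ge1$. So the asserted estimate holds there, and for
small $\varepsilon_0$ the level $\delta$ is never reached.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

By Lemma \ref{local} it suffices to reach $\|v(t_0)\|_\infty\le\varepsilon_0$ at
some $t_0\le2$. Put $z=|v|=\sum_i|v_i|$, and let $\nu<\mu$ be the largest of the
numbers $1$, $\mu-1$, and $|y|$ for $y\in\mathcal C$ with $|y|<\mu$.

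\begin{lemma}\label{kato}
There is $K\ge1$ such that, for all $u\in[0,\infty)^N$,
\[
|f(u)|\le K(z+z^\mu),\qquad \sum_i\sgn(v_i)f_i(u)\le K(z+z^\nu).
\]
\end{lemma}
\begin{proof}
For $z\le1$ both bounds hold because $f$ is $C^1$ and $f(u_\infty)=0$. Let
$z\ge1$, so that $|u|\le Cz$. The first bound is clear. For the second, write
\[
\sum_i\sgn(v_i)f_i=\sum_rk_r(|y_r'|-|y_r|)u^{y_r}
-\sum_{i:\,v_i\le0}(1-\sgn v_i)f_i .
\]
A positive term of the first sum has $|y_r|<|y_r'|\le\mu$, so it is at most
$Cz^\nu$. Every negative term of $f_i$ has $y_{r,i}\ge1$, and
$u_i\le u_{i,\infty}$ in the second sum. Hence $-f_i\le Cz^{\mu-1}$ there.
\end{proof}

For smooth convex $j$ we have
$\partial_tj(u_i)\le d_i\Delta j(u_i)+j'(u_i)f_i(u)$. Approximating
$|u_i-u_{i,\infty}|$ and summing over $i$ gives
\begin{equation}\label{zineq}
\partial_tz\le\Delta\zeta+K(1+z^{\nu-1})z,\qquad \zeta=\sum_id_i|v_i| ,
\end{equation}
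when tested against nonnegative functions satisfying the Neumann condition.
Also, by Duhamel's formula, for $\tau<t$,
\begin{equation}\label{duh}
\|z(t)\|_\infty\le N\|P_{d_*(t-\tau)}z(\tau)\|_\infty
+NK\int_\tau^t\big(\|z\|_\infty+\|z\|_\infty^\mu\big).
\end{equation}

\medskip
{\bf The case (a).} Here $\beta<1$. Let $\eta=\|v(0)\|_{M^s}$. By \eqref{heat},
$\|P_rz(0)\|_\infty\le C\eta r^{-\beta}$ for $r\le1$. The quantity
\[
X=X(T)=\sup_{0<t\le T}t^\beta\|z(t)\|_\infty
\]
is continuous in $T<T_{\max}$ and tends to $0$ as $T\to0$. Suppose that $T\le1$
and $X\le1$. Then the coefficient $K(1+z^{\nu-1})$ in \eqref{zineq} is at most
$2Kt^{-\beta(\nu-1)}$, which is integrable on $(0,1)$ because $\nu<\mu$. Test
\eqref{zineq} with the kernel of $P_r$, and use an integrating factor and
\eqref{heat}. For $\tau\le T$ and $r\le1$ this gives
\[
\|P_rz(\tau)\|_\infty\le C\|P_rz(0)\|_\infty+\frac Cr\int_0^\tau\|z\|_\infty
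\le C\eta r^{-\beta}+CX\frac{\tau^{1-\beta}}r .
\]
Insert this into \eqref{duh} with $\tau=\theta t$, where $0<\theta\le1/2$. As
$\beta\mu=\beta+1$, we find
\[
X\le C_1\big(\eta+\theta^{1-\beta}X+TX+\theta^{-\beta}X^\mu\big),
\]
with $C_1$ independent of $\theta$, $T$ and $u_0$. Fix $\theta$ and $T_0\le1$ with
$C_1(\theta^{1-\beta}+T_0)\le1/4$, and then $\delta\le1$ with
$C_1\theta^{-\beta}\delta^{\mu-1}\le1/4$. For $T\le T_0$, the bound $X\le\delta$
now implies $X\le2C_1\eta$. If $2C_1\varepsilon<\delta$, continuity gives
$T_{\max}>T_0$ and $X(T_0)\le2C_1\eta$. For small $\varepsilon$, Lemma
\ref{local} applies at $T_0$, and \eqref{smoothing} follows.

\medskip
{\bf The case (b).} The function $m(t)=\sum_i\|P_{d_*t}v_i(0)\|_\infty$ is
nonincreasing and satisfies $\int_0^1m^{\mu-1}\le C\varepsilon^{\mu-1}$. Hence
$m(t)\le C\varepsilon t^{-\beta}$. Lemma \ref{gron} applies to $g_i=1+u_i$ with
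$b=C(1+\|u\|_\infty)^{\mu-1}$, since $|f|\le b\sum_jg_j$. As long as $t\le1$ and
$\int_0^tb\le1$, it gives
\[
\sum_j\|P_{d_*(t-\tau)}g_j(\tau)\|_\infty\le C(1+m(t))\qquad(\tau\le t).
\]
In particular $\|u(t)\|_\infty\le C(1+m(t))$, so
$\int_0^tb\le C(t+\varepsilon^{\mu-1})$. By continuity, for small $t_0$ and
$\varepsilon$ the solution exists beyond $t_0$ and these bounds hold up to $t_0$.
Duhamel's formula then yields
\[
\|v(t_0)\|_\infty\le m(t_0)+C(1+m(t_0))\int_0^{t_0}b
\le C\big(\varepsilon t_0^{-\beta}+t_0+\varepsilon^{\mu-1}\big).
\]
Choose first $t_0$ and then $\varepsilon$ so that this is at most $\varepsilon_0$.

\medskip
{\bf The cases (c) and (d).} In case (c) put $Z=H(u)$. For small $\varepsilon$
no component of $u_0$ vanishes identically, so $u>0$ for $t>0$ by the strong
maximum principle. By \eqref{HJ}, $\partial_tZ\le\Delta\sum_id_ih_i(u_i)$. In
case (d) put $Z=z$ and note that $\nu=1$. In both cases
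\[
\partial_tZ\le\Delta\zeta+2KZ\qquad\text{for some $\zeta$ with }
d_*Z\le\zeta\le d^*Z .
\]
The Neumann resolvent $(1-\Delta)^{-1}$ is order preserving and contractive on
$L^\infty$. So $w=(1-\Delta)^{-1}Z\ge0$ satisfies
\[
\partial_tw\le(1-\Delta)^{-1}\zeta-\zeta+2Kw\le d_*\Delta w+(d^*+2K)w ,
\]
and $\|w(t)\|_\infty\le e^{Ct}\|P_{d_*t}Z(0)\|_\infty$ by comparison. Since
$P_rZ=(1-\Delta)P_rw$, \eqref{heat} gives
\begin{equation}\label{res}
\|P_{d_*r}Z(t)\|_\infty\le\frac Cre^{Ct}\|P_{d_*t}Z(0)\|_\infty\qquad(0<r\le1).
\end{equation}
As $\mu\le2$, the last term of \eqref{duh} is at most
$K_1\int_\tau^t(\|z\|_\infty+\|z\|_\infty^2)$, with $K_1=2NK$.

We first show that $T_{\max}=\infty$. In case (d), too, $u>0$ for $t>0$ when
$\varepsilon$ is small, so \eqref{res} holds for $H(u)$ in both cases. Suppose
that $T_{\max}<\infty$. Then $\|P_{d_*r}H(u(t))\|_\infty\le A/r$ for some $A$ and
all $t<T_{\max}$. There are times $t\ge T_{\max}/2$ at which
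$X=\|z(t)\|_\infty=\sup_{\tau\le t}\|z(\tau)\|_\infty$ is arbitrarily large. For
each $\kappa>0$ we have $z\le C_\kappa+\kappa H(u)$. Thus \eqref{duh}, with
$t-\tau=1/(2K_1(1+X))$, gives
\[
X\le NC_\kappa+2NK_1A\kappa(1+X)+X/2 .
\]
For small $\kappa$ this bounds $X$, a contradiction.

Next, \eqref{res} gives $\|P_{d_*r}Z(t)\|_\infty\le C\varepsilon/r$ for
$1\le t\le2$. In case (c) we have
$z\le C(\sqrt H+H)\le C(\sqrt\varepsilon+H/\sqrt\varepsilon)$. So in both cases
\[
\|P_{d_*r}z(t)\|_\infty\le C\sqrt\varepsilon/r\qquad(1\le t\le2,\ 0<r\le1).
\]
Let $Y=\max_{1\le t\le2}(t-1)\|z(t)\|_\infty$. Using \eqref{duh} with
$t-\tau=\theta(t-1)$ and $\theta\le1/2$, we get
$Y\le C\sqrt\varepsilon/\theta+4K_1\theta Y(1+Y)$. The choice
$\theta=1/(8K_1(1+Y))$ gives $Y\le C\sqrt\varepsilon(1+Y)$. Hence
$\|v(2)\|_\infty\le Y\le\varepsilon_0$ for small $\varepsilon$. This completes
the proof of Theorem \ref{main}.\qed

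\section{A self-similar solution}\label{sec4}

Let $\varrho=(|x|^4+t^2)^{1/4}$. We call $g$ \emph{homogeneous of degree $a$} if
it is smooth on $\mathbb R^{d+1}\setminus\{0\}$ and $g(cx,c^2t)=c^ag(x,t)$ for
$c>0$. Such a function is $O(\varrho^a)$, and it is comparable to $\varrho^a$ if
it is positive. In this section $\mu>\max\{2,1+2/d\}$ is rational. Thus
$s<\min\{2,d\}$ and $s\mu=s+2$.

\begin{proposition}\label{profile}
There are a network of order $\mu$ with a positive detailed balanced equilibrium
and no conservation laws, coefficients $d_i>0$, and positive functions $U_i$
homogeneous of degree $-s$, such that
\[
\partial_tU-D\Delta U=F(U),
\]
where $F$ is the part of $f$ of degree exactly $\mu$. If $\mu$ is an integer,
the complexes are integer vectors.
\end{proposition}

\begin{lemma}\label{two}
There are $d_\pm>0$ and positive functions $W_\pm$, homogeneous of degree $-s$,
such that $(\partial_t-d_+\Delta)W_++(\partial_t-d_-\Delta)W_-<0$.
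\end{lemma}
\begin{proof}
Put $a=1-s/2\in(0,1)$ and $\xi=|x|^2$, so that
$\Delta=4\xi\partial_\xi^2+2d\partial_\xi$ on radial functions. The function
$\Theta=\xi+(\xi^2+t^2)^{1/2}$ satisfies $\varrho^2\le\Theta\le2\varrho^2$,
$\Theta_\xi\ge1$, $\Theta_{\xi\xi}\ge0$, $\xi\Theta_\xi\le\Theta$ and
$|\Theta_t|\le1$. Hence $|\partial_t\Theta^a|\le a\varrho^{-s}$ and
\[
\Delta\Theta^a=a\Theta^{a-1}
\big(2d\Theta_\xi+4\xi\Theta_{\xi\xi}-2s\xi\Theta_\xi^2/\Theta\big)
\ge a(d-s)\varrho^{-s}.
\]
For $0<\kappa\le1$ let $\Psi(x,t)=t\varrho(\kappa x,t)^{-s}$. Since
$\kappa\varrho\le\varrho(\kappa x,t)\le\varrho$, we have
\[
\partial_t\Psi\ge a\varrho(\kappa x,t)^{-s}\ge a\varrho^{-s},\qquad
|\Delta\Psi|\le C\kappa^2\varrho(\kappa x,t)^{-s}\le C\kappa^{2-s}\varrho^{-s}.
\]
For small $\kappa$, the functions $A_0=\partial_t(\Theta^a+2\Psi)$ and
$B_0=\Delta(\Theta^a+2\Psi)$ are therefore positive. They are homogeneous of
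degree $-s$, and $\partial_tB_0=\Delta A_0$.

We now perturb this identity into a strict inequality. For $x\ne0$ we have
$\int_{\mathbb R}\partial_\xi\varrho^{-s}dt=-c_1\xi^{-s/2}$ with $c_1>0$. So
\[
\int_{\mathbb R}\Delta\varrho^{-s}dt=-2c_1(d-s)\xi^{-s/2},\qquad
\int_{\mathbb R}\varrho^{-s-2}dt=c_2\xi^{-s/2}.
\]
Hence there is a multiple $A_1$ of $\varrho^{-s}$ such that
$g=\Delta A_1-\varrho^{-s-2}$ has $\int_{\mathbb R}g\,dt=0$ for all $x\ne0$.
Define $B_1=\int_{-\infty}^tg$ off the half-line $\{x=0,\,t\ge0\}$, and
$B_1=-\int_t^\infty g$ off $\{x=0,\,t\le0\}$. The two definitions agree for
$x\neq0$, so $B_1$ is homogeneous of degree $-s$. For small $\eta>0$, the
functions $A=A_0+\eta A_1$ and $B=B_0+\eta B_1$ are positive, and
$\partial_tB-\Delta A=-\eta\varrho^{-s-2}$.

Take $W_+=\delta A$, $d_+=1/\delta$, $W_-=B$ and $d_-=\delta$. The expression in
the lemma equals $-\eta\varrho^{-s-2}+\delta(\partial_tA-\Delta B)$, which is
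negative for small $\delta$.
\end{proof}

The point $\omega=(x/\varrho,t/\varrho^2)$ ranges over the compact set
$\Sigma=\{\varrho=1\}$. Let $E_n$ be the space of restrictions to $\Sigma$ of
polynomials of degree at most $n$. Both $\partial_{x_j}\varrho=|x|^2x_j/\varrho^3$
and $\varrho\,\partial_t\varrho=t/(2\varrho^2)$ are polynomials in $\omega$ of
degree at most $3$. Therefore
\[
(\partial_t-d_\pm\Delta)\big(\varrho^{-s}p(\omega)\big)
=\varrho^{-s-2}(\mathcal L_\pm p)(\omega),\qquad
\mathcal L_\pm:E_n\to E_{n+6}.
\]
Approximating $W_\pm$ in $C^2$ near $\Sigma$, we obtain polynomials $p_\pm$ such
that
\[
p_+>0,\qquad p_->0,\qquad \Pi:=-\mathcal L_+p_+-\mathcal L_-p_->0
\qquad\text{on }\Sigma .
\]

We use the following elementary facts on finitely generated convex cones in a
finite dimensional space. A point is interior if and only if the generators span
the space and the point is a combination of all of them with positive
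coefficients. It remains interior under small perturbations of the generators.

Fix a simplex containing $\Sigma$ in its interior, with barycentric coordinates
$g_1,\dots,g_{d+2}$. Let $K_n\subset E_n$ be the cone generated by the monomials
$g^\gamma$, where $\gamma\in\mathbb N_0^{d+2}$ and $|\gamma|\le n$.

\begin{lemma}\label{cones}
We have $1\in\inte K_n$ for all $n$. Every polynomial that is positive on
$\Sigma$ lies in $\inte K_n$ for all large $n$. There is $n_0$ such that
$g^\gamma\in\inte K_n$ whenever $n\ge|\gamma|+n_0$.
\end{lemma}
\begin{proof}
The generators span $E_n$, and $n+1=\sum_{l=0}^n(g_1+\dots+g_{d+2})^l$. This
gives the first claim. If $p>c>0$ on $\Sigma$, then $p-c+M(\varrho^4-1)^2$ is
positive on the closed simplex for large $M$. By P\'olya's theorem
\cite[\S2.24]{HLP}, a polynomial that is positive on the closed simplex is a
nonnegative combination of the $g^\gamma$. So $p-c\in K_n$ for large $n$, which
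gives the second claim. In particular there are $c>0$ and $n_0$ with
$g_j-c\in K_{n_0}$ for all $j$. The identity
\[
g_jg^\gamma-c^{|\gamma|+1}=(g_j-c)g^\gamma+c(g^\gamma-c^{|\gamma|})
\]
shows by induction that $g^\gamma-c^{|\gamma|}\in K_{|\gamma|+n_0}$. The third
claim follows.
\end{proof}

Write $\mu-1=m'/m$ in lowest terms. Fix a multiple $n\ge(d+2)m'$ of $m$ so large
that $n\mu\ge n+\max\{6,n_0\}$, $p_\pm\in\inte K_n$ and $\Pi\in\inte K_{n\mu}$.
Then $p_\pm=\sum_{|\gamma|\le n}c_{\gamma,\pm}g^\gamma$ with all
$c_{\gamma,\pm}>0$. We index species by the set $I$ of pairs $i=(\gamma,\pm)$,
and put
\[
p_i=c_ig^\gamma,\qquad d_i=d_\pm,\qquad
\mathcal Lp=(\mathcal L_\pm p_i)_{i\in I}\in(E_{n\mu})^I .
\]
The components of $\mathcal Lp$ sum to $-\Pi$. Let $e_i$ be the unit vectors of
$\mathbb R^I$, and let $\mathcal Y$ be the set of complexes
\[
y=e_j+(\mu-1)e_k,\qquad j=(\gamma,\pm)\in I,\quad k=(m\alpha,\pm)\in I,
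\quad\alpha\in\mathbb N_0^{d+2},
\]
the two signs being independent. For such $y$, $p^y=\prod_ip_i^{y_i}$ is a
positive multiple of $g^{\gamma+m'\alpha}$.

The exponents $\gamma+m'\alpha$ are exactly the multi-indices of length at most
$n\mu$. Indeed, a multi-index of length greater than $n$ has an entry at least
$m'$, from which we may subtract $m'$. Starting from length at most $n\mu$, we
reach length at most $n$ within $n/m$ steps. Thus the $p^y$ generate $K_{n\mu}$.

\begin{lemma}\label{interior}
The vector $\mathcal Lp$ is interior to the cone in $(E_{n\mu})^I$ generated by
$-p^yy$ and $p^y(\mu e_i-y)$, where $y\in\mathcal Y$ and $i\in I$.
\end{lemma}
\begin{proof}
Let $\Lambda=(\Lambda_i)_{i\in I}\ne0$ be a linear functional that is nonpositive
on the generators. By separation it suffices to show that
$\Lambda(\mathcal Lp)<0$. For $y=e_j+(\mu-1)e_k\in\mathcal Y$, the number
$\Lambda_j(p^y)+(\mu-1)\Lambda_k(p^y)$ is nonnegative and at least
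$\mu\Lambda_i(p^y)$ for every $i$. Hence
\begin{equation}\label{max}
\Lambda_j(p^y)=\Lambda_k(p^y)=\max_i\Lambda_i(p^y)\ge0 .
\end{equation}
Let $o=(0,+)$. We claim that $\Lambda_o=\max_i\Lambda_i$ at each
$g^{\gamma+m'\alpha}$ with $|\gamma|\le n$ and $m|\alpha|\le n$. We use induction
on $|\alpha|$. For $\alpha=0$, take $k=o$ in \eqref{max}. Otherwise let
$k=(m\alpha,+)$. By \eqref{max}, the functional
$\varphi\mapsto(\Lambda_k-\Lambda_o)(g^{m'\alpha}\varphi)$ is nonnegative on
$K_n$. We can write $m'\alpha=\gamma'+m'\alpha'$ with $|\gamma'|=m'\le n$ and
$|\alpha'|=|\alpha|-1$, so by induction this functional vanishes at $\varphi=1$.
As $1\in\inte K_n$, it vanishes identically. This proves the claim.

Consequently $\Lambda_o$ and all $\Lambda_o-\Lambda_i$ are nonnegative on
$K_{n\mu}$. By \eqref{max} with $j=i$ and $k=o$, the functional
$\Lambda_o-\Lambda_i$ vanishes at $p_i$, which is interior to $K_{n\mu}$ by Lemma
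\ref{cones}. So $\Lambda_i=\Lambda_o\ne0$ for all $i$, and
$\Lambda(\mathcal Lp)=-\Lambda_o(\Pi)<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
Perturbing the generators in Lemma \ref{interior}, we find $\mu_1\in(1,\mu)$ and
constants $k_{y,i},k_{y,0}>0$ with
\begin{equation}\label{rep}
\mathcal Lp=\sum_{y\in\mathcal Y}p^y
\Big(\sum_{i\in I}k_{y,i}(\mu_1e_i-y)-k_{y,0}\,y\Big).
\end{equation}
If $\mu$ is not an integer, take the reactions $y\rightleftarrows\mu_1e_i$ and
$y\rightleftarrows0$, with the constants $k_{y,i}$ and $k_{y,0}$ in both
directions. Then $(1,\dots,1)$ is detailed balanced and the reaction vectors
span $\mathbb R^I$. The reverse reactions have order less than $\mu$, so
\eqref{rep} is the required equation for $U_i=\varrho^{-s}p_i(\omega)$.

If $\mu$ is an integer, we have to avoid the complexes $\mu_1e_i$. Let
$\vartheta=\mu/\mu_1>1$, and choose an integer $L\ge1$ with
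$\vartheta^L\ge\mu_1$. Use species $(i,l)$, $0\le l\le L$, with diffusion $d_i$
and profile $\widehat p_{i,l}=\vartheta^lp_i$. Denote by $y^{(l)}$ and
$e_i^{(l)}$ the copies of $y$ and $e_i$ at level $l$. We introduce the following
reactions, with rate constants chosen so that their rates at $\widehat p$ are
$p^y$ times the positive number shown:
\[
\begin{array}{lll}
l<L:& y^{(l)}\to\mu e_i^{(l+1)}:\ \ \vartheta^lk_{y,i},\quad
& y^{(l)}\to0:\ \ \vartheta^lk_{y,0},\\[4pt]
l=L:& y^{(L)}\to e_i^{(0)}:\ \ \mu_1k_{y,i},
& y^{(L)}\to0:\ \ \vartheta^Lk_{y,0}+(\vartheta^L-\mu_1)\sum_ik_{y,i}.
\end{array}
\]
At every level, $y^{(l)}$ is consumed at the rate
$\vartheta^l(k_{y,0}+\sum_ik_{y,i})p^y$, and $(i,l)$ is produced at the rate
$\vartheta^l\mu_1\sum_yk_{y,i}p^y$. By \eqref{rep}, $\mathcal L\widehat p$ is
thus a positive combination of the vectors $\widehat p^{\,y}(y'-y)$, where
$y\to y'$ now runs over the listed reactions. These vectors span the whole
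space: differences of those with the same reactant $y^{(l)}$ give each $p^y$ in
each component of level $l+1$ (modulo $L+1$). So $\mathcal L\widehat p$ is
interior to their cone. For the same reason there are no conservation laws.

Add the reverse reactions, with the constants that make
$u_{(i,l),\infty}=M^l$ detailed balanced. Only those starting from
$y'=\mu e_i^{(l+1)}$ contribute to $F$. Their effect is to replace the generator
$\widehat p^{\,y}(y'-y)$ by
$(\widehat p^{\,y}-M^{-\mu}\widehat p^{\,y'})(y'-y)$, where
$\widehat p^{\,y'}\in E_{n\mu}$. For large $M$, $\mathcal L\widehat p$ is still a
positive combination of the perturbed generators. Take its coefficients as the
forward rate constants, and put $U=\varrho^{-s}\widehat p(\omega)$.
\end{proof}

\section{Proof of Theorem \ref{blow}}\label{sec5}

We may assume that $x_0=0$. Consider the network of Proposition \ref{profile}.
The difference $G=f-F$ consists of monomials of degree at most $\mu_1<\mu$.
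Extend $F$ and $G$ to $\mathbb R^N$ by replacing each power $u_i^c$, $c\ge1$, by
$|u_i|^{c-1}u_i$. By homogeneity there is $\delta\in(0,1]$ such that
\begin{equation}\label{holder}
|F'(u)-F'(w)|+|G'(u)-G'(w)|\le C(1+|u|+|w|)^{\mu-1-\delta}|u-w|^\delta .
\end{equation}
By uniqueness, a locally bounded mild solution with nonnegative data of any
locally Lipschitz extension of \eqref{system} is the nonnegative classical
solution.

We work for $-T\le t<0$, with $T\le1$. The matrix $V=F'(U)$ is homogeneous of
degree $-2$, so $|V|\le C\min\{|t|^{-1},|x|^{-2}\}$. For $\alpha>0$, let
$\mathcal Z$ be the Banach space of $h:(-T,0)\to C(\overline\Omega)^N$ with
\[
\|h\|=\int_{-T}^0|t|^\alpha\|h(t)\|_\infty\,dt<\infty .
\]
We extend such $h$ by zero outside $\Omega$.

\begin{lemma}\label{linear}
For all $\alpha>0$ outside a countable set there is $C$, independent of $T$, with
the following property. There is a linear map assigning to $h\in\mathcal Z$ a
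mild solution of
\[
\partial_t\psi-D\Delta\psi=V\psi+h\quad\text{in }\mathbb R^d\times[-T,0),
\qquad\|\psi(t)\|_\infty\le C|t|^{-\alpha}\|h\|,
\]
such that $\psi(-T)$ lies in a fixed finite dimensional subspace of
$C_c^\infty(B_{C\sqrt T})^N$.
\end{lemma}
\begin{proof}
The proof does not depend on $\Omega$, so by scaling we may take $T=1$. On
$C_0(\mathbb R^d)^N$ consider the operator
$\mathcal M:\psi(\cdot,-1)\mapsto\psi(\cdot/2,-1/4)$ of the equation with $h=0$.
In Duhamel's formula the free part is a contraction. The part containing $V$ is
compact, since it has bounded gradient and decays uniformly as $|x|\to\infty$. So
the spectrum of $\mathcal M$ outside the closed unit disc consists of isolated
eigenvalues of finite multiplicity. Suppose that none has modulus $4^\alpha$,
and let $\pi$ be the finite rank spectral projection for those of larger
modulus. For some $\theta<1$ and all $j\ge0$,
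\[
\|\mathcal M^j(1-\pi)\|\le C(\theta4^\alpha)^j,\qquad
\|\mathcal M^{-j}\pi\|\le C(\theta4^{-\alpha})^j .
\]
Since $V$ is homogeneous, the functions $\psi_j=\psi(2^{-j}\cdot,-4^{-j})$ satisfy
$\psi_{j+1}=\mathcal M\psi_j+h_j$, where $h_j\in C_0(\mathbb R^d)^N$ is linear in
$h$ and $\|h_j\|_\infty\le C4^{j\alpha}\|h\|$. By density, $\pi$ maps
$C_c^\infty(\mathbb R^d)^N$ onto its range. Using a fixed linear right inverse,
choose $\psi_0\in C_c^\infty(\mathbb R^d)^N$ with
$\pi\psi_0=-\sum_{l\ge0}\mathcal M^{-l-1}\pi h_l$. Then
\[
\psi_j=\mathcal M^j(1-\pi)\psi_0+\sum_{l<j}\mathcal M^{j-1-l}(1-\pi)h_l
-\sum_{l\ge j}\mathcal M^{j-1-l}\pi h_l ,
\]
so $\|\psi_j\|_\infty\le C4^{j\alpha}\|h\|$. Gronwall's lemma gives the bound at
intermediate times.
\end{proof}

Fix such an $\alpha$ with $\max\{0,\beta\mu_1-1\}<\alpha<\beta$. This is possible
because $\beta\mu-1=\beta$. The next proposition attaches $U$ to the equilibrium.
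It allows an error $\xi$, which is needed only for part (ii).

\begin{proposition}\label{glue}
Let $\ell>0$ be small, with $\overline B_\ell\subset\Omega$, and let $T$ be small
depending on $\ell$. There are $C>0$ and a compact set
$\mathcal A\subset C(\overline\Omega)^N$, whose elements satisfy
$0\le a\le2U(\cdot,-T)\mathbf 1_{B_\ell}$, with the following property. For every
$A>0$ there is $\eta(A)\in(0,1]$ such that, whenever
$\xi\in C(\overline\Omega\times[-T,0])^N$ satisfies
\begin{equation}\label{xi}
|\xi|\le A,\qquad\int_{-T}^0\|\xi(t)\|_\infty\,dt\le\eta(A),
\end{equation}
there are $a\in\mathcal A$ and a mild Neumann solution in $\Omega\times[-T,0)$ of
\[
\partial_t\widetilde u-D\Delta\widetilde u=f(\widetilde u+\xi),\qquad
\widetilde u(-T)=u_\infty+a,\qquad|\widetilde u-U|\le C|t|^{-\alpha}.
\]
The map $\xi\mapsto|t|^\alpha(\widetilde u-U)$ is continuous in the supremum
norm.
\end{proposition}
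\begin{proof}
For small $\ell$ and $T$ we have $U\ge2u_\infty$ on $B_\ell\times[-T,0)$. Take
$\chi\in C_c^\infty(B_\ell)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\ell/2}$, and
put $\widehat U=\chi U+(1-\chi)u_\infty$. Constants may depend on $\ell$ but not
on $T$.

For $h\in\mathcal Z$ let $\psi$ be given by Lemma \ref{linear}. Let $\phi$ be the
Neumann solution in $\Omega$ of
\[
\partial_t\phi-D\Delta\phi=V\psi+h,\qquad\phi(-T)=\psi(-T).
\]
Duhamel's formula gives $\|\phi(t)\|_\infty\le C|t|^{-\alpha}\|h\|$. Each component
of $\phi-\psi$, extended by zero to $t<-T$, solves a homogeneous heat equation in
$\Omega$. The interior $L^1$--$L^\infty$ estimate gives
$|\phi-\psi|\le CT^{1-\alpha}\|h\|$ on $B_{\ell/2}$. Outside $B_{\ell/2}$, $V$ is
bounded. Therefore
\begin{equation}\label{diff}
\|V(\phi-\psi)\|\le CT\|h\| .
\end{equation}
The function $\widetilde u=\widehat U+\phi$ solves the required equation if $h$
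is a fixed point of
\[
\mathcal T_\xi h=f(\widehat U+\phi+\xi)-V\phi
-(\partial_t-D\Delta)\widehat U+V(\phi-\psi).
\]

First let $\xi=0$. The function $\mathcal T_00$ equals
$G(U)=O(|t|^{-\beta\mu_1})$ on $B_{\ell/2}$ and is bounded elsewhere. So
$\|\mathcal T_00\|\le CT^{1+\alpha-\beta\mu_1}$. For $\|h\|\le1$ we have
$|\widehat U+\phi-U|\le C|t|^{-\alpha}$ and $|U|\le C|t|^{-\beta}$. By
\eqref{holder},
\[
|f'(\widehat U+\phi)-V|\le C|t|^{-1+(\beta-\alpha)\delta}+C|t|^{-\beta(\mu_1-1)},
\]
and the right side is integrable at $t=0$. Together with \eqref{diff}, this shows
that for small $T$ we have $\|\mathcal T_00\|\le1/4$, and $\mathcal T_0$ has
Lipschitz constant at most $1/4$ on the unit ball of $\mathcal Z$.

Now let $|\xi|\le A$. On the unit ball, the norm and the Lipschitz constant of
$\mathcal T_\xi-\mathcal T_0$ are at most
\[
C_A\int_{-T}^0|t|^{\alpha-1}\|\xi(t)\|_\infty dt\qquad\text{and}\qquad
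C_A\int_{-T}^0|t|^{\beta\delta-1}\|\xi(t)\|_\infty^\delta dt ,
\]
respectively. Both are at most $1/4$ under \eqref{xi} if $\eta(A)$ is small. So
$\mathcal T_\xi$ is a contraction of the unit ball. Its fixed point is continuous
in $\xi$, because
$\|\mathcal T_\xi h-\mathcal T_{\xi'}h\|\le C_A\sup|\xi-\xi'|$.

Finally, let $\mathcal A$ be the closure of the set of all
$a=\chi(U(\cdot,-T)-u_\infty)+\psi(-T)$ with $\|h\|\le1$. It is bounded and finite
dimensional, hence compact. The function $\psi(-T)$ is $O(T^{-\alpha})$ and is
supported in $B_{C\sqrt T}$, where $\chi=1$ and $U_i(\cdot,-T)\ge cT^{-\beta}$.
Since $\alpha<\beta$, the stated bounds on $a$ hold for small $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}{\rm(i)}]
Take $\xi=0$. The datum $u_\infty+a$ is compatible, because there are no
conservation laws, and $|a|\le C_*|x|^{-s}\mathbf 1_{B_\ell}$ with $C_*$
independent of $\ell$. The solution blows up, since
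$U(0,t)=|t|^{-\beta}U(0,-1)$ and $\alpha<\beta$.
\end{proof}

From now on $\mu>\max\{2,1+2/d\}$ is any real number.

\begin{lemma}\label{cantor}
Let $\overline B_\ell\subset\Omega$ and $M,\kappa,d_0>0$. For large $n$ there are
bounded, order preserving linear maps
$\mathcal R_n:L^\infty(B_\ell)\to L^\infty(\Omega)$, independent of
$M,\kappa,d_0$, such that the following hold uniformly for
$0\le a\le M\mathbf 1_{B_\ell}$.
\begin{enumerate}
\item[(1)] $\|P_t\mathcal R_na\|_\infty\le C(1+t^{-\beta})$, and
$\|\mathcal R_na-a\|_{B^{-s}_{\infty,q}}\to0$ for every $q>\mu-1$.
\item[(2)] The Neumann solution of $\partial_tY-d_0\Delta Y=-\kappa Y^\mu$ with
$Y(0)=\mathcal R_na$ satisfies $\int_0^1\|Y(t)\|_\infty dt\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
\gamma=2^{-d/(d-s)}<\tfrac12,\qquad\varepsilon_n=n^{-\beta}\log n,\qquad
r_j=\varepsilon_n^{1/s}\gamma^j .
\]
The cubes of generation $0$ are those of a grid of mesh $r_0$ that meet $B_\ell$.
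They lie in $\Omega$ for large $n$. Divide each cube of generation $j$ into $2^d$
congruent cells. The cubes of side $r_{j+1}$ centred in these cells form
generation $j+1$. Since $(2\gamma)^d=\gamma^s$, generation $j$ fills the fraction
$\gamma^{sj}=r_j^s/\varepsilon_n$ of each cube $Q$ of generation $0$. Define
$\mathcal R_na$ by spreading the mass $\int_Qa$ uniformly over the cubes of
generation $n$ in $Q$.

(1) The mean of $\mathcal R_na$ over a cube of generation $j\le n$ is at most
$M\varepsilon_nr_j^{-s}$. A ball of radius $r_j$ meets boundedly many such cubes.
By \eqref{heat},
\[
\|P_t\mathcal R_na\|_\infty+\|P_ta\|_\infty\le
\begin{cases}C\varepsilon_n\max\{t,r_n^2\}^{-\beta},&t\le r_0^2,\\
C,&t\ge r_0^2.\end{cases}
\]
This gives the first bound. For $\mu-1<q<\infty$, the interval $(0,r_0^2)$
contributes at most $Cn\varepsilon_n^q\to0$ to
$\|\mathcal R_na-a\|_{B^{-s}_{\infty,q}}^q$. For fixed $t>0$ we have
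$\|P_t(\mathcal R_na-a)\|_\infty\to0$ uniformly in $a$, because the kernel is
uniformly continuous and $\mathcal R_na-a$ has mean zero on each $Q$. So the
contribution of $(r_0^2,1)$ tends to $0$ by dominated convergence. The case
$q=\infty$ follows from \eqref{emb}.

(2) For $1\le j\le n$ we rescale one fixed cutoff to each cell of each cube of
generation $j-1$, and sum. This gives a smooth function $0\le\chi_j\le1$ such
that
\begin{itemize}
\item $\chi_j=1$ on the cubes of generation $j$ for $0\le t\le r_{j+1}^2$;
\item $\chi_j=0$ outside the cubes of generation $j-1$, and for $t\ge r_j^2$;
\item $|(\partial_t+d_0\Delta)\chi_j|\le Cr_j^{-2}$.
\end{itemize}
Since $\chi_j=1$ on the support of $\chi_{j+1}$, the sets where
$(\partial_t+d_0\Delta)\chi_j\ne0$ are disjoint. They have measure at most
$Cr_j^{s+2}/\varepsilon_n$. Let $\chi=\frac1n\sum_j\chi_j$, and let
$\mu'=1+\beta$ be the exponent conjugate to $\mu$. As $2\mu'=s+2$,
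\[
\int_0^1\!\!\int_\Omega|(\partial_t+d_0\Delta)\chi|^{\mu'}
\le\frac{Cn^{1-\mu'}}{\varepsilon_n}=\frac C{\log n}.
\]
Integrating the equation gives $\kappa\iint Y^\mu\le\int a\le C$. Now test it
with $1-\chi\ge0$, which vanishes at $t=0$ on the support of $Y(0)$. For
$r_1^2\le t\le1$, H\"older's inequality gives
\[
\|Y(t)\|_1\le\int_0^1\!\!\int_\Omega Y|(\partial_t+d_0\Delta)\chi|
\le C(\log n)^{-1/\mu'} .
\]
Thus $\|Y(t)\|_\infty\le\|P_{d_0t/2}Y(t/2)\|_\infty\to0$ for each $t\in(0,1]$. By
(1), $\|Y(t)\|_\infty\le Ct^{-\beta}$ with $\beta<1$, and dominated convergence
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}{\rm(ii)}]
Choose a rational $\mu_0\in(\max\{2,1+2/d\},\mu]$, with $\mu_0=\mu$ if $\mu$ is
rational. Apply Propositions \ref{profile} and \ref{glue} with order $\mu_0$, and
fix $\ell$, $T$ and $\mathcal A$. The solutions $\widetilde u$ obtained there are
bounded by $C|t|^{-1/(\mu_0-1)}$, which is integrable. Let
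$M=1+\mu\max_{a\in\mathcal A}\|a\|_\infty$.

\emph{The network.} For each $i$ add two species $S_i'$ and $S_i''$, both with
diffusion $d_i$, and the reactions
\[
\mu S_i''\ \underset{c_i/k}{\overset{k^{-3}}{\rightleftarrows}}\ S_i'\
\underset{1/k}{\overset{k}{\rightleftarrows}}\ S_i,
\qquad c_i=M^\mu/u_{i,\infty}.
\]
Here $k\ge1$ will be fixed below. Denote the concentrations of $S_i'$ and $S_i''$
by $w_i$ and $X_i$. The new network has order $\mu$ and no conservation laws. It
is detailed balanced at $u=u_\infty$, $w=u_\infty/k^2$, $X_i=M$. With
$\mathcal D_i=\partial_t-d_i\Delta$ and $u_i^+=\max\{u_i,0\}$, its equations are
\begin{align}
\mathcal D_iu_i&=f_i(u)+kw_i-u_i^+/k,\label{eu}\\
\mathcal D_iw_i&=-kw_i+u_i^+/k+k^{-3}X_i^\mu-c_iw_i/k,\label{ew}\\
\mathcal D_iX_i&=-\mu\big(k^{-3}X_i^\mu-c_iw_i/k\big).\label{eX}
\end{align}
We use the data
\begin{equation}\label{data}
u=u_\infty,\qquad w=u_\infty/k^2,\qquad X_i=M+\mu(\mathcal R_na_i-a_i)
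\qquad\text{at }t=-T,
\end{equation}
where $a\in\mathcal A$. They are positive and bounded. By Lemma \ref{cantor} they
converge to the equilibrium in the required norms, uniformly in $a$. It remains
to fix $k$ and to find, for each large $n$, an $a$ that leads to blow-up at $t=0$.

\emph{A fixed point problem.} Write $\tau=t+T$. Given $\xi$ satisfying
\eqref{xi}, take $a$ and $\widetilde u$ from Proposition \ref{glue}, and put
$u=\widetilde u+\xi$. Solve \eqref{ew}--\eqref{eX} with this $u$ and with the data
for $w$ and $X$ in \eqref{data}. Let $J_i$ be the Neumann solution of
$\mathcal D_iJ_i=kw_i-u_i^+/k$ with $J_i(-T)=0$, and set
\[
\Phi(\xi)_i=J_i-P_{d_i\tau}a_i .
\]
If $\xi=\Phi(\xi)$, then $u$ solves \eqref{eu} with $u(-T)=u_\infty$. It blows up
at $t=0$, because $\widetilde u$ does and $\xi$ is bounded.

\emph{Estimate of $\Phi$.} Here $C$ is independent of $k$, $n$, $A$ and $\xi$.
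Since $\eta(A)\le1$, we have $\int_{-T}^0\|u\|_\infty\le C$. The functions $w_i$
and $X_i$ are nonnegative, and $\mathcal D_i(w_i+X_i/\mu)\le u_i^+/k$. So they
exist on $[-T,0)$, and $\|w_i(t)\|_\infty\le C\tau^{-\beta}$ by Lemma
\ref{cantor}(1).

Let $b_i=P_{d_i\tau}(M-\mu a_i)\in[1,M]$. Let $Y_i$ solve
$\mathcal D_iY_i=-\mu k^{-3}Y_i^\mu$ with $Y_i(-T)=\mathcal R_n(\mu a_i)$. The
comparison principle for \eqref{eX} gives
\[
b_i-\mu k^{-3}M^\mu\tau\le X_i\le b_i+Y_i
+\frac{\mu c_i}k\int_{-T}^t\|w_i\|_\infty .
\]
Thus $|X_i-b_i|\le Y_i+C/k$. The function $Z_i=w_i+(X_i-b_i)/\mu$ has initial
value $Z_i^0=u_{i,\infty}/k^2+\mathcal R_na_i$ and satisfies
\[
\mathcal D_iZ_i=-\mathcal D_iJ_i=-kZ_i+\frac k\mu(X_i-b_i)+\frac{u_i^+}k .
\]
The first equality gives $J_i=P_{d_i\tau}Z_i^0-Z_i$. The second gives
\[
|Z_i-e^{-k\tau}P_{d_i\tau}Z_i^0|\le\frac Ck+k\int_{-T}^0\|Y_i\|_\infty .
\]
Combining these, and using $1-e^{-k\tau}\le k\tau$, we obtain
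\[
|\Phi(\xi)_i|\le C\Big(e^{-k\tau}+\frac1k\Big)
+k\tau\|P_{d_i\tau}(\mathcal R_na_i-a_i)\|_\infty+k\int_{-T}^0\|Y_i\|_\infty .
\]
For fixed $k$, the last two terms tend to $0$ as $n\to\infty$, uniformly in $\tau$
and $\xi$, by Lemma \ref{cantor}. So there is $A_0$, independent of $k$ and $A$,
such that $|\Phi(\xi)|\le A_0(e^{-k\tau}+1/k)$ for all $n\ge n(k)$.

\emph{Conclusion.} Put $A=2A_0$, and fix $k$ with $2A_0/k\le\eta(A)$. This
determines the network. The closed convex set
\[
\mathcal E=\big\{\xi\in C(\overline\Omega\times[-T,0])^N:\
|\xi|\le A_0(e^{-k\tau}+1/k)\big\}
\]
consists of functions satisfying \eqref{xi}, and
$\Phi(\mathcal E)\subset\mathcal E$ for $n\ge n(k)$. Fix such an $n$. The map
$\xi\mapsto(a,u)$ is continuous into
$C(\overline\Omega)^N\times L^1(-T,0;C(\overline\Omega)^N)$, and $w,X$ are
uniformly bounded. So $\Phi$ is continuous by Gronwall's lemma. The sources
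$kw_i-u_i^+/k$ are dominated by a fixed integrable power of $|t|$, so the $J_i$
are equicontinuous on $\overline\Omega\times[-T,0]$. As $\mathcal A$ is compact,
$\Phi(\mathcal E)$ is relatively compact. Schauder's theorem gives a fixed point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
If $2<\mu\le1+2p/d$, then $s\ge d/p$, and H\"older's inequality gives
$\|g\|_{M^s}\le C\|g\|_p$. If $p>1$, then
$H(u)\le C|u-u_\infty|^{\min\{p,2\}}$. Also $M^\sigma\subset M^s$ for
$\sigma\le s$. With \eqref{emb}, all the positive statements follow from Theorem
\ref{main}. The negative statements for Besov spaces follow from Theorem
\ref{blow}(ii) and \eqref{emb}.

Finally let $\mu>\max\{2,1+2/d\}$, and suppose that $s<d/p$, or that $s<\sigma$.
Choose a rational $\mu_0\le\mu$ in the same range, with $\mu_0=\mu$ if $\mu$ is
rational, such that $s_0=2/(\mu_0-1)$ satisfies the same strict inequality. As
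$\ell\to0$, the function $|x|^{-s_0}\mathbf 1_{B_\ell}$ tends to $0$ in $L^p$,
respectively in $M^\sigma$. So Theorem \ref{blow}(i) gives a counterexample of
order $\mu_0$. If $\mu_0<\mu$, add a decoupled species $S$ with the reaction
$\mu S\rightleftarrows0$, started at its equilibrium. This raises the order to
$\mu$.
\end{proof}

\end{document}
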